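\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gwia}{^{\star}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Ut}{{\widetilde U}}
\newcommand{\An}{{\mathsf A}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\begin{document}
\title[Higher Powers of White Noise]{Renormalized Higher Powers of White Noise as Self-Adjoint Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
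\maketitle

\begin{abstract}
We solve the representation problem of Accardi and Boukas for renormalized powers of quantum white noise. For both standard renormalizations we realize all powers at once on a boson Fock space. The vacuum state is factorizable and translation invariant, and every symmetric element of the Lie algebra is essentially self-adjoint. The same holds for the current algebra of any real Lie algebra of countable dimension. Our representation has neither a lowest weight vector nor a group law for the exponentials. We show that, under continuous dependence on time, each of these is impossible already for the first and second powers.
\end{abstract}

\section{Introduction}

The stochastic calculus of Hudson and Parthasarathy \cite{HuP} rests on white noise operators with $[a_t,a\gwia_s]=\delta(t-s)$. Their powers
$$B^n_k(f)=\int f(t)\,(a_t\gwia)^n (a_t)^k\,dt$$
are in general only quadratic forms, and their formal commutators contain powers of $\delta$. Accardi, Lu and Volovich \cite{ALV} proposed to renormalize the commutation relations first, by the rule $\delta^j=\gamma_0^{j-1}\delta$, and to look for operators afterwards. The rule gives
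\begin{equation}\label{eq:rel}
[B^n_k(f),B^m_l(g)]=\sum_{j\geq1}\gamma_0^{j-1}j!
\left[\binom kj\binom mj-\binom lj\binom nj\right]B^{n+m-j}_{k+l-j}(fg),
\end{equation}
together with
\begin{equation}\label{eq:rel2}
B^n_k(f)\gwia=B^k_n(\bar f),\qquad B^0_0(f)=\int f .
\end{equation}
A second rule, due to Accardi and Boukas \cite{AB1} and related to the algebra $w_\infty$, leads to the same relations with $\gamma_0=0$.

The quadratic operators $b=B^0_2$, $b\gwia=B^2_0$, $n=B^1_1$ have a Fock representation, that is, one with a lowest weight vacuum \cite{ALV,Sn,AFS}. \'Sniady \cite{Sn} found that no Fock representation exists once the linear operators $a=B^0_1$, $a\gwia=B^1_0$ are added. This no--go theorem has since been strengthened and carried over to higher powers, to the second renormalization and to $C\gwia$-algebras \cite{AFS,ABF,AB1,AB2,AD}.

In their survey \cite[Sect.\ 2]{AB3} Accardi and Boukas state the problem which remains after renormalization. One should construct a $\star$-representation on a Hilbert space. Their ``ideal goal'' is a unitary representation, in which the skew-symmetric elements generate one-parameter unitary groups; they make this precise by requiring essential self-adjointness of the fields \cite[Def.\ 3.1]{AB3}. We know of no earlier representation of the full relations (\ref{eq:rel})--(\ref{eq:rel2}), unitary or not. In this paper we construct a unitary one for every $\gamma_0\geq0$. The no--go theorems begin with a prescribed vacuum state, whereas we construct the state together with the operators.

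In Sect.\ \ref{sec:general} we state the main theorem for an arbitrary Lie algebra of countable dimension. It implies that every such Lie algebra has a faithful representation by essentially skew-adjoint operators.

In Sect.\ \ref{sec:forms} we produce positive forms on the enveloping algebra by making moments of higher order large, one order at a time. This device is familiar from the moment problem and from the work of Schm\"udgen on graded $\star$-algebras \cite{Schm}. It gives no control over self-adjointness.

Sect.\ \ref{sec:esa} contains the main step. We enlarge the representation by approximate solutions of $(1-X)u=v$, and we do it for all $X$ in a compact set simultaneously.

In Sect.\ \ref{sec:fock} we pass to a Fock space by the construction of Sch\"urmann \cite{Sch}, used for Lie algebras by Accardi, Franz and Skeide \cite{AFS}. We also discuss the resulting unitary groups and classical processes.

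In Sect.\ \ref{sec:limits} we return to the linear and quadratic white noise. The linear part of our representation can be made arbitrarily close in moments to the standard white noise, but it cannot be equal to it. Furthermore, essential self-adjointness cannot be improved to integrability to a Lie group. That these two properties differ is known from an example of Nelson \cite{N1}; here we show that the difference is forced by the relations.

\section{General Renormalized Powers of White Noise}\label{sec:general}

\subsection{Current algebras}
Let $(M,\mu)$ be a $\sigma$-finite measure space and let $\T$ be the algebra of real functions in $L^1(M,\mu)\cap L^\infty(M,\mu)$. Throughout, $\g$ is a real Lie algebra of finite or countable dimension and $z\neq0$ is a central element of $\g$. We regard elements of the current algebra $\T\otimes\g$ as functions $\xi:M\to\g$, with the pointwise bracket.

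The main example is obtained by omitting the test functions in (\ref{eq:rel}). This gives a complex Lie algebra with basis $B^n_k$, $n,k\geq0$, and involution $(B^n_k)\gwia=B^k_n$. For $\gamma_0>0$ it is the Weyl algebra with its commutator: take $B^n_k=\gamma_0^{-1}(\alpha\gwia)^n\alpha^k$ with $[\alpha,\alpha\gwia]=\gamma_0$. For $\gamma_0=0$ it is the Poisson algebra of polynomials on the plane. We denote by ${\mathfrak w}$ the real Lie algebra of its skew elements and put $z=iB^0_0$.

\subsection{Factorizable representations}
We write $\Gamma(\cdot)$ for the symmetric Fock space and $\Omega$ for its vacuum. Scalar products are linear in the second variable. Let $\Ut$ be the complex enveloping algebra of $\g$, with the involution $X\gwia=-X$ for $X\in\g$.

\begin{theorem}\label{thm:main}
There exist a separable Hilbert space $K$, a dense subspace $\D\ni\Omega$ of $\Gamma(L^2(M;K))$ and a representation $\pi$ of $\T\otimes\g$ by skew-symmetric operators $\D\to\D$ with the following properties.
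\begin{enumerate}
\item[(a)] $\pi(f\otimes z)=i\int f\,d\mu$, and the kernel of $\pi$ consists only of the elements $f\otimes z$ with $\int f\,d\mu=0$.
\item[(b)] For every $\xi\in\T\otimes\g$ the operator $\pi(\xi)$ is essentially skew-adjoint on $\D$.
\item[(c)] If $\xi$ vanishes outside a measurable set $I$, then the closure of $\pi(\xi)$ acts only on the first factor of $\Gamma(L^2(I;K))\otimes\Gamma(L^2(M\setminus I;K))$.
\item[(d)] There is a linear functional $L$ on $\Ut$ such that
\begin{multline*}
\langle\Omega,\pi(f_1\otimes X_1)\cdots\pi(f_n\otimes X_n)\Omega\rangle\\
=\sum_{\mathcal P}\ \prod_{\{j_1<\dots<j_r\}\in{\mathcal P}}
L(X_{j_1}\cdots X_{j_r})\int f_{j_1}\cdots f_{j_r}\,d\mu,
\end{multline*}
where ${\mathcal P}$ runs over the partitions of $\{1,\dots,n\}$.
\item[(e)] For $X\in\g$ and $\Phi\in\D$ the map $f\mapsto\pi(f\otimes X)\Phi$ is continuous for the norm $\|f\|_1+\|f\|_2$.
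\end{enumerate}
\end{theorem}

The proof occupies Sect.\ \ref{sec:forms}--\ref{sec:fock}. By (d), the vacuum state factorizes over disjoint sets and is invariant under all measure preserving transformations of $M$. By (e), for $M=\R^d$ the fields are operator valued tempered distributions.

\begin{corollary}\label{cor:powers}
For every $\gamma_0\geq0$ the relations (\ref{eq:rel})--(\ref{eq:rel2}) have a representation on a dense invariant subspace of a boson Fock space, with a factorizable vacuum state, in which every finite sum $\sum B^n_k(f_{nk})$ with $f_{kn}=\overline{f_{nk}}$ is essentially self-adjoint.
\end{corollary}
\begin{proof}
Take $\g={\mathfrak w}$, extend $\pi$ complex linearly and put $B^n_k(f)=\pi(f\otimes B^n_k)$. The sums in question are the operators $-i\pi(\xi)$.
\end{proof}

\begin{corollary}
Every real Lie algebra of countable dimension has a faithful representation by essentially skew-adjoint operators on a common dense invariant domain. Any given nonzero central element can be represented by the scalar $i$.
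\end{corollary}
\begin{proof}
Let $M$ be a point of measure one. If no central element is given, first take the direct sum with $\R z$.
\end{proof}

\section{Positive Forms on the Enveloping Algebra}\label{sec:forms}

\subsection{Structures}
Let $\varepsilon:\Ut\to\C$ be the character which vanishes on $\g$ and let $\Ut_+$ be its kernel. Put $\kk=\g/\R z$. Then $U=\Ut/z\Ut$ is the enveloping algebra of $\kk$; we write $U_+$ for the image of $\Ut_+$. Functionals on $U$ will also be viewed as functionals on $\Ut$.

A functional $L$ is Hermitian if $L(a\gwia)=\overline{L(a)}$. A Hermitian functional on a $\star$-invariant subspace always extends to a Hermitian functional on the whole algebra. We call a Hermitian functional $L$ on $\Ut$ \emph{normalized} if
$$L(1)=0,\qquad L(za)=i\varepsilon(a)\quad(a\in\Ut).$$
Such functionals exist, because $1\notin z\Ut$ and multiplication by $z$ is injective. For a normalized $L$ and $a,b\in\Ut_+$, the number $L(a\gwia b)$ depends only on the classes of $a$ and $b$ in $U_+$.

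We shall work with left $U$-modules
\begin{equation}\label{eq:module}
F=U_+\oplus Uu_1\oplus\dots\oplus Uu_m,\qquad 0\leq m\leq\infty,
\end{equation}
where the $u_j$ are free generators and the sum is algebraic. We write elements of $F$ as $x=x_0+\sum_j x_ju_j$.

\begin{definition}
A \emph{structure} on $F$ is a pair $(h,L)$, where $L$ is a normalized functional and $h$ is a Hermitian form on $F$, such that
\begin{align*}
h(ax,y)&=h(x,a\gwia y) &&(a\in U,\ x,y\in F),\\
h(a,b)&=L(a\gwia b) &&(a,b\in U_+).
\end{align*}
It is \emph{positive} if $h$ is positive definite. Two structures \emph{agree} on a subspace $W$ if their forms coincide on $W\times W$ and their functionals coincide on the preimage of $W\cap U_+$ in $\Ut_+$.
\end{definition}

Every normalized functional defines a structure on $U_+$, which need not be positive.

\subsection{Filtrations}
Choose a basis $X_1,X_2,\dots$ of $\kk$ and positive integers $d_1,d_2,\dots$, no value being repeated infinitely often. Let $\kk_n$ be the span of all iterated brackets of $X_{i_1},\dots,X_{i_r}$, $r\geq1$, with $1+d_{i_1}+\dots+d_{i_r}\leq n$. These spaces are finite dimensional, they exhaust $\kk$, and
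\begin{equation}\label{eq:filt}
\kk_1=0,\qquad \kk_2=\operatorname{span}\{X_i:d_i=1\},\qquad
[\kk_m,\kk_n]\subset\kk_{m+n-1}.
\end{equation}
In particular $\kk_2$ can be any prescribed finite dimensional subspace.

Now take an ordered basis $Y_1,Y_2,\dots$ of $\kk$ adapted to $(\kk_n)$, and give weight $n$ to its elements in $\kk_n\setminus\kk_{n-1}$. Let $U_n$ be the span of the ordered monomials of total weight at most $n$, with $U_n=0$ for $n<0$. By (\ref{eq:filt}) and the Poincar\'e--Birkhoff--Witt theorem, $(U_n)$ is a $\star$-invariant filtration of $U$ by finite dimensional spaces, and the associated graded algebra is the commutative polynomial algebra in the $Y_j$. Note that
$$U_0=U_1=\C,\qquad U_2=\C\oplus(\kk_2)_\C .$$
If $m<\infty$ in (\ref{eq:module}), we may give the generators $u_j$ any degrees $e_j\geq0$ and put
$$F_n=(U_+\cap U_n)\oplus\bigoplus_j U_{n-e_j}u_j.$$

\subsection{Extension of positivity}
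\begin{lemma}\label{lem:gauss}
For each $k\geq0$ there is a Hermitian functional $\varphi_k$ on $U$ which vanishes on $U_{2k-1}$ and satisfies $\varphi_k(a\gwia a)>0$ for $a\in U_k\setminus U_{k-1}$.
\end{lemma}
\begin{proof}
For $a\in U_n$ let $\sigma_n(a)$ be the polynomial in real variables $y_j$ obtained by keeping the monomials of weight exactly $n$ and substituting $iy_j$ for $Y_j$. Then $\sigma_n(a\gwia)=\overline{\sigma_n(a)}$ and $\sigma_{2k}(a\gwia a)=|\sigma_k(a)|^2$. For $a\in U_{2k}$ let $\varphi_k(a)$ be the integral of $\sigma_{2k}(a)$ with respect to the standard Gaussian measure. Extend $\varphi_k$ to a Hermitian functional on $U$.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $m<\infty$ and $N\geq0$. If $(h,L)$ is a structure on $F$ and $h$ is positive definite on $F_N$, then some positive structure on $F$ agrees with $(h,L)$ on $F_N$.
\end{lemma}
\begin{proof}
Put $\varphi_k=0$ for $k<0$ and consider the invariant Hermitian forms
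$$g_n(x,y)=\varphi_n(x_0\gwia y_0)+\sum_j\varphi_{n-e_j}(x_j\gwia y_j).$$
The form $g_n$ vanishes on $F_n\times F_{n-1}$ and is positive definite on $F_n/F_{n-1}$.

Suppose that a Hermitian form $h'$ is positive definite on $F_{n-1}$, and let $E$ be the $h'$-orthogonal complement of $F_{n-1}$ in $F_n$. For the form $h'+tg_n$ the spaces $F_{n-1}$ and $E$ are still orthogonal. On $F_{n-1}$ this form equals $h'$, and on $E$ it is positive definite for large $t$.

We can therefore choose $t_{N+1},t_{N+2},\dots$ successively so that
$$\Bigl(h+\sum_{n>N}t_ng_n,\ \ L+\sum_{n>N}t_n\varphi_n\Bigr)$$
is a positive structure. Both sums have finitely many nonzero terms at each argument, and the added terms vanish on $F_N$.
\end{proof}

For $F=U_+$ we have $F_0=0$. Hence positive structures on $U_+$ exist.

\section{Essential Self-Adjointness}\label{sec:esa}

For a positive structure, the elements $X\in\kk$ act on $F$ by skew-symmetric operators. They are all essentially skew-adjoint if $(1-X)F$ is dense for every $X\in\kk$, because $\kk$ contains $-X$ along with $X$.

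Given $v$, we shall solve $(1-X)u=v$ for the compression of $X$ to a finite dimensional space, and then adjoin a new generator which imitates the solution. Compression spoils the commutation relations. The next lemma repairs them by a correction which is almost zero in the direction of $X$, although it may be large in other directions.

\subsection{A finite dimensional lemma}
\begin{lemma}\label{lem:shift}
Let $\el$ be a finite dimensional real normed space and $V$ a finite dimensional Hilbert space. Let $R$ be an alternating real bilinear map from $\el\times\el$ to the skew-adjoint operators on $V$. For every $\epsilon>0$ there exist a Hilbert space $V'$, a constant $c$ and operators $r_X(Y):V\to V'$ $(X,Y\in\el)$, real linear in $Y$, such that for all $X,X',Y,Z\in\el$
\begin{gather}
r_X(Y)\gwia r_{X'}(Z)-r_X(Z)\gwia r_{X'}(Y)=R(Y,Z),\label{eq:curv}\\
\|r_X(Y)\|\leq c|Y|,\qquad \|r_X(X)\|\leq\epsilon|X|.\label{eq:small}
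\end{gather}
\end{lemma}
\begin{proof}
Fix an integer $p\geq1$, put $c_n=1-n/p$ and let $e_0,\dots,e_{p-1}$ be the standard basis of $\C^p$. For $|\zeta|=1$ define
$$s(\zeta)=\sum_{n=0}^{p-1}c_n\zeta^ne_n,\qquad
t(\zeta)=\sum_{n=0}^{p-1}c_{n+1}\zeta^{n+1}e_n .$$
These vectors have norm at most $\sqrt p$. Since $c_0=1$ and $c_p=0$,
\begin{equation}\label{eq:st}
\langle s(\zeta),s(\zeta')\rangle-\langle t(\zeta),t(\zeta')\rangle=1,
\qquad \|\zeta s(\zeta)-t(\zeta)\|=p^{-1/2}.
\end{equation}
For a real linear map $\theta:\el\to\C$ put $\zeta_X=\theta(X)/\overline{\theta(X)}$, with $\zeta_X=1$ if $\theta(X)=0$, and
$$r^\theta_X(Y)=\theta(Y)s(\zeta_X)-\overline{\theta(Y)}\,t(\zeta_X).$$
Then $\|r^\theta_X(Y)\|\leq2\sqrt p\,|\theta(Y)|$ and $\|r^\theta_X(X)\|=p^{-1/2}|\theta(X)|$.

In the product $\langle r^\theta_X(Y),r^\theta_{X'}(Z)\rangle$ the two terms which mix $s$ with $t$ are symmetric in $Y$ and $Z$. Therefore (\ref{eq:st}) gives
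$$\langle r^\theta_X(Y),r^\theta_{X'}(Z)\rangle-\langle r^\theta_X(Z),r^\theta_{X'}(Y)\rangle
=\omega_\theta(Y,Z),$$
where $\omega_\theta(Y,Z)=2i\operatorname{Im}\bigl(\overline{\theta(Y)}\theta(Z)\bigr)$.

Let $y_k$, $z_k$ be the coordinates of $Y$, $Z$ in a basis of $\el$. For $\theta(Y)=y_k\pm iy_l$ we have $\omega_\theta(Y,Z)=\pm2i(y_kz_l-y_lz_k)$. Every skew-adjoint operator is $2i$ times a difference of positive operators. Hence $R=\sum_j\omega_{\theta_j}S_j$, a finite sum with $S_j\geq0$ which does not depend on $p$. The operators
$$r_X(Y)v=\bigoplus_j r^{\theta_j}_X(Y)\otimes S_j^{1/2}v$$
satisfy (\ref{eq:curv}), and they satisfy (\ref{eq:small}) if $p$ is large.
\end{proof}

\subsection{Adjoining approximate resolvents}
\begin{proposition}\label{prop:step}
Let $(h,L)$ be a positive structure on a module $F$ of the form (\ref{eq:module}) with $m<\infty$. Let $W\subset F$ and $\el\subset\kk$ be finite dimensional subspaces, let $v\in W$, let $C\subset\el$ be nonempty and compact, and let $\epsilon>0$.

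Then one can adjoin finitely many free generators $w_\alpha$ and find a positive structure on $F'=F\oplus\bigoplus_\alpha Uw_\alpha$ which agrees with $(h,L)$ on $W$ and whose norm satisfies
$$\min_\alpha\|(1-X)w_\alpha-v\|<\epsilon\qquad\text{for every }X\in C.$$
\end{proposition}
\begin{proof}
\emph{Compression.} Choose a filtration with $\kk_2=\el$ and give the generators of $F$ degree $0$. Choose $N\geq2$ with $W\subset F_N$. We regard $V=F_N$ as a Hilbert space with scalar product $h$ and denote by $P$ the orthogonal projection of $F$ onto $V$. For $Y\in\el$ put
$$A_Y=PY|_V,\qquad E_Y=(1-P)Y|_V.$$
The operators $A_Y$ are skew-adjoint. Fix a norm on $\el$ and a small $\epsilon_1>0$. Apply Lemma \ref{lem:shift} with this $\epsilon_1$ to
$$R(Y,Z)=E_Y\gwia E_Z-E_Z\gwia E_Y.$$
Enlarge $c$ so that $\|A_Y\|+\|r_X(Y)\|\leq c|Y|$. Only now choose a finite $\epsilon_1/c$-net $(X_\alpha)$ in $C$, and put
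$$v_\alpha=(1-A_{X_\alpha})^{-1}v\in V,\qquad r_\alpha=r_{X_\alpha}.$$
We have $\|v_\alpha\|\leq\|v\|$. Adjoin one generator $w_\alpha$ of degree $N-2$ for each point of the net. Then
$$F'_N=V\oplus\bigoplus_\alpha(\C w_\alpha\oplus\el_\C w_\alpha).$$

\emph{A structure on $F'$.} By (\ref{eq:curv}), the bilinear forms
$$s_{\alpha\beta}(Y,Z)=\langle r_\alpha(Y)v_\alpha,r_\beta(Z)v_\beta\rangle-h(E_Yv_\alpha,E_Zv_\beta)$$
on $\el$ are symmetric in $Y$ and $Z$. The products $YZ$ span a copy of the symmetric square of $\el_\C$ in $U_4/U_3$. Hence there are functionals $\varphi_{\alpha\beta}$ on $U$ with
$$\varphi_{\alpha\beta}(U_3)=0,\qquad \varphi_{\alpha\beta}(Y\gwia Z)=s_{\alpha\beta}(Y,Z).$$
Since $\overline{s_{\beta\alpha}(Z,Y)}=s_{\alpha\beta}(Y,Z)$, these conditions survive when $\varphi_{\alpha\beta}(a)$ is replaced by its average with $\overline{\varphi_{\beta\alpha}(a\gwia)}$. So we may assume that $\varphi_{\alpha\beta}(a)=\overline{\varphi_{\beta\alpha}(a\gwia)}$.

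Let $\kappa:F'\to F$ be the module map which is the identity on $F$ and sends $w_\alpha$ to $v_\alpha$. Denote by $x_\alpha\in U$ the coefficient of $w_\alpha$ in $x\in F'$, and put
$$h_1(x,y)=h(\kappa x,\kappa y)+\sum_{\alpha,\beta}\varphi_{\alpha\beta}(x_\alpha\gwia y_\beta).$$
Then $(h_1,L)$ is a structure on $F'$ which extends $(h,L)$.

\emph{Positivity on $F'_N$.} Define a linear map $\iota:F'_N\to V\oplus V'$ by
$$\iota y=(y,0)\quad(y\in V),\qquad \iota w_\alpha=(v_\alpha,0),\qquad
\iota(Yw_\alpha)=(A_Yv_\alpha,\ r_\alpha(Y)v_\alpha).$$
We claim that
\begin{equation}\label{eq:iota}
h_1(x,y)=\langle\iota x,\iota y\rangle\qquad(x,y\in F'_N).
\end{equation}
For $x=Yw_\alpha$ and $y=Zw_\beta$ this follows from the definition of $s_{\alpha\beta}$ and the identity
$$h(Yv_\alpha,Zv_\beta)=h(A_Yv_\alpha,A_Zv_\beta)+h(E_Yv_\alpha,E_Zv_\beta).$$
In the remaining cases we may assume that $x\in V$ or $x=w_\alpha$. The terms with $\varphi_{\alpha\beta}$ then vanish and $\kappa x\in V$. Thus $h_1(x,y)=h(\kappa x,P\kappa y)$, which is (\ref{eq:iota}).

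\emph{The estimate.} For $X\in C$ take $\alpha$ with $|X-X_\alpha|\leq\epsilon_1/c$. The vector $x=(1-X)w_\alpha-v$ lies in $F'_N$, and
$$\iota x=-\bigl(A_{X-X_\alpha}v_\alpha,\ r_\alpha(X_\alpha)v_\alpha+r_\alpha(X-X_\alpha)v_\alpha\bigr).$$
Consequently
$$h_1(x,x)^{1/2}\leq\epsilon_1\bigl(1+\max_{X'\in C}|X'|\bigr)\|v\|.$$
We take $\epsilon_1$ so small at the outset that the right hand side is less than $\epsilon/2$.

\emph{Strict positivity.} As in the proof of Lemma \ref{lem:ext}, for large $t$ the functional $\varphi=\varphi_0+t\varphi_2$ satisfies $\varphi(a\gwia a)>0$ for all nonzero $a\in U_2$. Put
$$h_2(x,y)=\sum_\alpha\varphi(x_\alpha\gwia y_\alpha).$$
On $F'_N$ this form is positive semidefinite with kernel $V$. The form $h_1$ is positive semidefinite on $F'_N$ and definite on $V$. Hence $h_1+\delta h_2$ is positive definite on $F'_N$ for every $\delta>0$.

The form $h_2$ is bounded on the vectors $(1-X)w_\alpha-v$ with $X\in C$. For small $\delta$, the vectors estimated above therefore have norm less than $\epsilon$ with respect to $h_1+\delta h_2$. It remains to apply Lemma \ref{lem:ext} to $(h_1+\delta h_2,L)$, which changes nothing on $F'_N$.
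\end{proof}

\subsection{Passage to the limit}
\begin{theorem}\label{thm:one}
Let a positive structure on $U_+$ and a finite dimensional subspace $W_0\subset U_+$ be given. Then the module
$$D=U_+\oplus\bigoplus_{j\geq1}Uu_j$$
carries a positive structure which agrees with the given one on $W_0$ and for which $(1-X)D$ is dense in $D$ for every $X\in\kk$.
\end{theorem}
\begin{proof}
Fix a countable basis of $D$. Choose a sequence $(v_k)$ in $D$ in which every basis vector occurs infinitely often and $v_k$ involves only generators $u_j$ with $j<k$. Choose finite dimensional subspaces $\el_k\subset\kk$ and nonempty compact sets $C_k\subset\el_k$ which increase to $\kk$.

We construct submodules $F^{(k)}$ of $D$ with at least $k$ free generators, positive structures on them, and finite dimensional subspaces $W_k\subset F^{(k)}$. Start with $F^{(0)}=U_+$. At step $k$ apply Proposition \ref{prop:step} to $F^{(k-1)}$, with
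$$W=W_{k-1}+\C v_k,\qquad v=v_k,\qquad C=C_k,\qquad \epsilon=1/k.$$
Use the next unused $u_j$ as the generators $w_\alpha$. Call the resulting module $F^{(k)}$, and let $W_k$ be the span of $W$, the $w_\alpha$ and the spaces $\el_kw_\alpha$.

All later structures agree with the $k$-th one on $W_k$, and the $W_k$ increase to $D$. The forms and the functionals are therefore eventually constant at each argument, and their limit is a positive structure on $D$.

If $X\in\kk$ and $v$ is a basis vector, then $X\in C_k$ and $v=v_k$ for infinitely many $k$. For these $k$ the distance from $v$ to $(1-X)D$ is less than $1/k$. So the closure of $(1-X)D$ contains every basis vector.
\end{proof}

\section{Powers of White Noise on a Fock Space}\label{sec:fock}

\subsection{Realization}
Let $(h,L)$ be a structure on $D$ given by Theorem \ref{thm:one} and let $K$ be the completion of $D$. For $X\in\g$ denote by $\rho(X)$ its action on $D$ and by $\eta(X)$ its class in $U_+\subset D$. Then $\rho(z)=0$, the kernel of $\eta$ is $\R z$, and
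\begin{equation}\label{eq:triple}
\rho(X)\eta(Y)-\rho(Y)\eta(X)=\eta([X,Y]),\qquad
\langle\eta(X),\eta(Y)\rangle=-L(XY).
\end{equation}
For $\xi\in\T\otimes\g$ we obtain pointwise an operator $\rho(\xi)$ on $\T\otimes D\subset L^2(M;K)$ and a vector $\eta(\xi)\in\T\otimes D$.

Let $\D$ be the algebraic symmetric Fock space over $\T\otimes D$. Denote by $\An\gwia$, $\An$ and $\Lambda$ the creation, annihilation and differential second quantization operators on $\D$. Following \cite{Sch,AFS} we put
\begin{equation}\label{eq:pi}
\pi(\xi)=\Lambda(\rho(\xi))+\An\gwia(\eta(\xi))-\An(\eta(\xi))+\int_ML(\xi(t))\,d\mu(t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The operators (\ref{eq:pi}) preserve $\D$. They are skew-symmetric, since $L$ is purely imaginary on $\g$. Write $\Pi(k)=\An\gwia(k)-\An(k)$. For skew-symmetric $S$, $S'$ we have
\begin{gather*}
[\Lambda(S),\Lambda(S')]=\Lambda([S,S']),\qquad [\Lambda(S),\Pi(k)]=\Pi(Sk),\\
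[\Pi(k),\Pi(k')]=\langle k',k\rangle-\langle k,k'\rangle .
\end{gather*}
Together with (\ref{eq:triple}) this shows that $\pi$ is a representation.

Since $L(z)=i$, we have $\pi(f\otimes z)=i\int f\,d\mu$. If $\pi(\xi)=0$, then $\eta(\xi)=0$, because $\eta(\xi)$ is the one-particle component of $\pi(\xi)\Omega$. Hence $\xi\in\T\otimes z$, and (a) follows.

If $\xi$ vanishes outside $I$, then $\D$ is the algebraic tensor product of the corresponding spaces over $I$ and $M\setminus I$, and $\pi(\xi)$ acts on the first of them. This gives (c). Property (e) is clear from (\ref{eq:pi}), since the functions in $\T$ are bounded.

To prove (d), expand each factor according to (\ref{eq:pi}). A scalar term contributes a block with one element. Every other block describes a particle which is created at position $j_r$, acted on by $\Lambda$ at positions $j_{r-1},\dots,j_2$ and annihilated at position $j_1$. It contributes $\int f_{j_1}\cdots f_{j_r}\,d\mu$ times
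$$-\langle\eta(X_{j_1}),\rho(X_{j_2})\cdots\rho(X_{j_{r-1}})\eta(X_{j_r})\rangle=L(X_{j_1}\cdots X_{j_r}).$$

It remains to prove (b). Suppose first that $\psi\in L^2(M;K)$ is orthogonal to $(1-\rho(\xi))(\T\otimes D)$. For $d\in D$ the function
$$t\mapsto\langle\psi(t),(1-\rho(\xi(t)))d\rangle$$
is square integrable and orthogonal to $\T$, so it vanishes almost everywhere. As $D$ has countable dimension, $\psi(t)$ is orthogonal to $(1-\rho(\xi(t)))D$ for almost every $t$. Theorem \ref{thm:one} gives $\psi=0$.

The same applies to $-\xi$, so $\rho(\xi)$ is essentially skew-adjoint. Hence so is the restriction $\Lambda_n$ of $\Lambda(\rho(\xi))$ to the $n$-particle part of $\D$ \cite[Sect.\ VIII.10]{RS}.

We finish with the usual Carleman argument for Jacobi matrices. Put $k=\eta(\xi)$. The scalar term in (\ref{eq:pi}) may be omitted. Suppose that $\Psi=(\Psi_n)$ is orthogonal to $(1-\Lambda(\rho(\xi))-\Pi(k))\D$. Testing against $n$-particle vectors shows that $\Psi_n$ lies in the domain of $\Lambda_n\gwia=-\overline{\Lambda_n}$ and that
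$$\Psi_n=-\overline{\Lambda_n}\Psi_n+\An(k)\Psi_{n+1}-\An\gwia(k)\Psi_{n-1}.$$
Take the real part of the scalar product with $\Psi_n$ and sum over $n\leq m$. The sum telescopes, and we get
$$\sum_{n\leq m}\|\Psi_n\|^2=\operatorname{Re}\langle\Psi_m,\An(k)\Psi_{m+1}\rangle
\leq\sqrt{m+1}\,\|k\|\,\|\Psi_m\|\,\|\Psi_{m+1}\|.$$
The series $\sum\|\Psi_m\|\|\Psi_{m+1}\|$ converges and $\sum(m+1)^{-1/2}$ diverges, so $\Psi=0$. Applying this to $\xi$ and $-\xi$ proves (b).
\end{proof}

\subsection{Unitary groups and classical processes}
Let $e^{\xi}$ denote the exponential of the closure of $\pi(\xi)$. These unitary operators determine the sum and the bracket of the current algebra.

\begin{proposition}
For all $\xi,\xi'\in\T\otimes\g$ we have, in the strong topology,
$$e^{\xi+\xi'}=\lim_{n\to\infty}\bigl(e^{\xi/n}e^{\xi'/n}\bigr)^n,\qquad
e^{[\xi,\xi']}=\lim_{n\to\infty}\bigl(e^{\xi/n}e^{\xi'/n}e^{-\xi/n}e^{-\xi'/n}\bigr)^{n^2}.$$
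\end{proposition}
\begin{proof}
For skew-adjoint operators $S$ and $S'$, Trotter's formula \cite[Thm.\ VIII.31]{RS} holds if $S+S'$ is essentially skew-adjoint on the intersection of their domains. Nelson's commutator formula \cite[Sect.\ 8]{N2} holds if $SS'-S'S$ is essentially skew-adjoint on the intersection of the domains of $S^2$, $SS'$, $S'S$ and $S'^2$. In our case these intersections contain $\D$, so both conditions follow from Theorem \ref{thm:main}(b).
\end{proof}

\begin{theorem}
Let $M=\R_+$ and $X\in\g$. The closures $Q(t)$ of the operators $-i\pi(\chi_{(0,t)}\otimes X)$ have commuting spectral measures. In the vacuum state they form a classical L\'evy process, and the $n$-th cumulant of $Q(t)$ is $tL((-iX)^n)$.
\end{theorem}
\begin{proof}
Let $0=t_0<t_1<\dots<t_m$. The self-adjoint operators associated with the intervals $(t_{j-1},t_j)$ act on different tensor factors. Hence they commute strongly and are independent in the vacuum state. The sum of the first $j$ of them, formed with their joint spectral measure, is a self-adjoint extension of $Q(t_j)|_\D$. By Theorem \ref{thm:main}(b) it equals $Q(t_j)$.

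Second quantized translations show that the increments are stationary. Continuity in probability follows from (e), and the cumulants are read off from (d).
\end{proof}

\begin{remark}
The vacuum can be made cyclic for the unitary groups. Let $E$ be the projection onto the smallest closed subspace which contains $\Omega$ and is invariant under all $e^\xi$. Then $E$ commutes with the closures of all $\pi(\xi)$. So $E\D$ is an invariant common core in the range of $E$, and the vacuum moments are unchanged.
\end{remark}

\begin{question}
Can $L$ be chosen so that polynomials in the fields, applied to $\Omega$, already form a core for every $\pi(\xi)$? Our proof does not give this, since it adjoins new generators to $U_+$.
\end{question}

\section{Quadratic and Linear White Noise}\label{sec:limits}

\subsection{Approximation of the Fock state}
The low moments of our representation can be prescribed approximately on any subalgebra.

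\begin{theorem}\label{thm:approx}
Let $\hh\subset\g$ be a subalgebra containing $z$. Let $L_0$ be a normalized functional on its enveloping algebra $\Ut(\hh)$ with $L_0(a\gwia a)\geq0$ whenever $\varepsilon(a)=0$. For every finite set $\Sigma\subset\Ut(\hh)$ and every $\epsilon>0$, the representation in Theorem \ref{thm:main} can be chosen so that $|L-L_0|<\epsilon$ on $\Sigma$.
\end{theorem}
\begin{proof}
Let $L_1$ be the functional of some positive structure on $U_+$. The difference $L_0-L_1$ descends to the subalgebra $U(\hh/\R z)\subset U$. Extend it to a Hermitian functional $\varphi$ on $U$, and for $0<\delta<1$ put $L_2=L_1+(1-\delta)\varphi$.

The functional $L_2$ is normalized and equals $(1-\delta)L_0+\delta L_1$ on $\Ut(\hh)$. So its form is positive definite on $U_+\cap U(\hh/\R z)$. For small $\delta$ we have $|L_2-L_0|<\epsilon$ on $\Sigma$.

The image of $\Sigma$ in $U$ lies in the span of products of at most $r$ elements of a finite dimensional subspace $\el\subset\hh/\R z$, for some $r\geq1$. Put $N=2r$. Choose a filtration with $d_i=1$ on a basis of $\el$ and $d_i\geq N$ on the remaining basis vectors. Then $U_N$ contains the image of $\Sigma$ and is contained in $U(\hh/\R z)$. Apply Lemma \ref{lem:ext} to the structure defined by $L_2$, and then Theorem \ref{thm:one} with $W_0=U_+\cap U_N$. The resulting functional $L$ equals $L_2$ on $\Sigma$.
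\end{proof}

The vacuum moments of the standard linear white noise have the form (d), with a functional $L_0$ as in Theorem \ref{thm:approx}. So do those of the quadratic Fock white noise \cite{AFS}. Thus either of the two can be approximated, in any finite set of moments, inside a representation of all the powers.

Equality with the linear Fock white noise is impossible. Here is a variant of the computation in \cite{Sn} which assumes nothing about the action of $b$ or $n$ on the vacuum. From now on $M=\R_+$ and the test functions include the indicators of bounded intervals.

\begin{proposition}
In a $\star$-representation of (\ref{eq:rel})--(\ref{eq:rel2}) with $n+k\leq2$ on a pre-Hilbert space, no unit vector $\Omega$ is annihilated by all the operators $a(f)$.
\end{proposition}
\begin{proof}
Suppose that $\Omega$ is such a vector. Divide $(0,1)$ into $m$ equal intervals with indicators $\chi_j$, and put $\Phi=\sum_ja\gwia(\chi_j)^2\Omega$. Then $\|\Phi\|^2=2/m$. The relation $[a(f),b\gwia(g)]=2a\gwia(fg)$ gives $\langle\Phi,b\gwia(\chi_{(0,1)})\Omega\rangle=2$. Hence $\|b\gwia(\chi_{(0,1)})\Omega\|^2\geq2m$ for every $m$, which is absurd.
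\end{proof}

\subsection{Absence of a group law}
The elements $B^n_k$ with $n+k\leq2$ span the complexification of a six-dimensional subalgebra of ${\mathfrak w}$. Let $G$ be the corresponding simply connected Lie group. One might ask for a representation in which the fields smeared over $(0,t)$ generate a unitary representation of $G$. We show that this is incompatible with continuity in $t$, without any assumption about a vacuum.

Qualitatively, the reason is that the Heisenberg subgroup of $G$ has relative property (T); compare \cite[Chap.\ 4]{CCJJV}. We give a direct estimate.

\begin{lemma}\label{lem:unc}
Let $T$ be a unitary representation of $G$ with $T(\exp sz)=e^{isl}$, where $l>0$. Every smooth vector $\Phi$ satisfies
$$\|b\Phi\|+\|b\gwia\Phi\|\geq\sqrt2\,\|\Phi\|.$$
\end{lemma}
\begin{proof}
On smooth vectors we have $[a,a\gwia]=l$, $[b,a]=0$ and $[b,a\gwia]=2a$. Thus $b'=b-a^2/l$ commutes with $a$ and $a\gwia$. By the formula $T(g)\,dT(x)\,T(g)^{-1}=dT(\operatorname{Ad}(g)x)$, it also commutes with the operators $S=T(g)$ for $g$ in the Heisenberg subgroup. Hence
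\begin{equation}\label{eq:comm}
\langle b'^{\star}\Phi,S\Phi\rangle=\langle\Phi,Sb'\Phi\rangle
\end{equation}
for these $S$, and by weak continuity for all $S$ in the von Neumann algebra which they generate.

By the Stone--von Neumann theorem, the Hilbert space is $\ell^2\otimes{\mathcal K}$, this algebra is $B(\ell^2)\otimes1$, and $a$ acts on the basis of $\ell^2$ by $ae_j=\sqrt{lj}\,e_{j-1}$. Take for $S$ the isometry $e_j\mapsto e_{j+2}$ and write $\Phi=\sum e_j\otimes\Phi_j$. Then (\ref{eq:comm}) becomes
$$\langle b\gwia\Phi,S\Phi\rangle-\langle\Phi,Sb\Phi\rangle
=\sum_{j\geq0}\Bigl(\sqrt{(j+1)(j+2)}-\sqrt{j(j-1)}\Bigr)\|\Phi_j\|^2.$$
The coefficient equals $\sqrt2$ for $j=0$ and is at least $3/2$ for $j\geq1$. The left hand side is at most $(\|b\gwia\Phi\|+\|b\Phi\|)\|\Phi\|$.
\end{proof}

\begin{theorem}\label{thm:nogo}
Let $T_m$ be unitary representations of $G$ on one nonzero Hilbert space, with $T_m(\exp sz)=e^{isl_m}$ and $l_m>0$. Then there is an element $X$ of the Lie algebra of $G$ for which $T_m(\exp X)$ does not converge strongly to $1$.
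\end{theorem}
\begin{proof}
Otherwise $T_m(g)\to1$ strongly for all $g\in G$, since exponentials generate $G$. Take a unit vector $\Phi$ and a function $\phi\in C_c^\infty(G)$ of integral one with respect to the left Haar measure. The vector
$$\Phi^{(m)}=\int\phi(g)T_m(g)\Phi\,dg$$
is smooth for $T_m$, and $\Phi^{(m)}\to\Phi$ by dominated convergence. Furthermore
$$dT_m(X)\Phi^{(m)}=\int\phi_X(g)T_m(g)\Phi\,dg,\qquad
\phi_X(g)=\frac{d}{ds}\Big|_{s=0}\phi(\exp(-sX)g).$$
As $\phi_X$ has integral zero, these vectors tend to $0$ for every $X$. This contradicts Lemma \ref{lem:unc}.
\end{proof}

Consider any representation of (\ref{eq:rel})--(\ref{eq:rel2}) in which the exponentials of the linear and quadratic fields smeared over $(0,t)$ tend strongly to $1$ as $t\to0$. By Theorem \ref{thm:nogo}, for all sufficiently small $t$ these fields fail to generate a representation of $G$. The representation of Corollary \ref{cor:powers} has this continuity, by Theorem \ref{thm:main}(e). Therefore, for test functions which include indicators of intervals, essential self-adjointness in Corollary \ref{cor:powers} cannot be replaced by integrability.

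\end{document}
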